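\documentclass[letterpaper,leqno,12pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}

\begin{document}
\title[The Jackeli--Zhitomirsky Law for the fcc Antiferromagnet]{A Pauli Principle for Hard-Core Bosons and the Magnetization of Frustrated Antiferromagnets near Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider periodic quantum antiferromagnets of any spin $S$ in a magnetic field at distance $\mu$ below saturation. We allow the magnon band to be minimal on a continuum of momenta. For an arbitrary Hermitian hopping matrix, we show that the energy per particle of $N$ hard-core bosons is at least the smallest zero of the $(N-1)$-st derivative of the characteristic polynomial. As a consequence, the magnetization jumps at saturation if and only if the lowest magnon band is flat. For the nearest-neighbor Heisenberg antiferromagnet on the face-centered cubic lattice, we prove that the magnetization deficit is asymptotic to $\mu\log^2(J/\mu)/(32\pi^2SJ)$. This establishes the law predicted for this model by Jackeli and Zhitomirsky in 2004 and identifies its constant.
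\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sufficiently strong magnetic field polarizes an antiferromagnet completely. When the field is lowered through its saturation value, spin flips called magnons enter the ground state and form a dilute repulsive Bose gas \cite{MM,BB,SSS}. This picture has been tested in many magnetic insulators \cite{ZJB}. The density of the gas is read off directly from the magnetization curve.

Let $\LL$ be a periodic lattice, that is, a set on which $\ZZ^d$ acts freely with $\nu<\infty$ orbits. Let $J_{xy}=J_{yx}\geq0$ be periodic couplings of finite range with $J_{xx}=0$ and $J_x=\sum_yJ_{xy}>0$. Place a spin $S\in\{\frac12,1,\dots\}$ on each of the $M=\nu L^d$ sites of the torus $\Lambda_L=\LL/(L\ZZ)^d$, with $L$ large. The Hamiltonian is
\begin{equation}\label{eq:H}
H_L=\sum_{\{x,y\}}J_{xy}\left(S^1_xS^1_y+S^2_xS^2_y+\Delta S^3_xS^3_y\right)-h\sum_xS^3_x,\qquad\Delta\geq0,
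\end{equation}
where the first sum runs over unordered pairs. The Heisenberg model is the case $\Delta=1$. At the saturation field $h_s$, a single magnon is governed by the operator
\[
\omega_{xy}=SJ_{xy}+(h_s-\Delta SJ_x)\delta_{xy}\quad\text{on }\ell^2(\LL),
\]
and $h_s$ is defined by $\inf\operatorname{spec}\omega=0$. Write $\omega(k)$ for the $\nu\times\nu$ Bloch matrices, and set
\[
\cG(\lambda)=\frac1\nu\int_{\TT^d}\Tr(\omega(k)+\lambda)^{-1}\frac{dk}{(2\pi)^d}.
\]
The dimension of $\ker\omega(k)$ has the same value $\nu_0$ for almost every $k$. The lowest band is called \emph{flat} if $\nu_0\geq1$.

Put $\mu=h_s-h$, $n_x=S-S^3_x$ and $\cN=\sum_xn_x$. We measure the magnetization deficit by
\[
n_+(\mu)=\limsup_{L\to\infty}\max_\Psi\frac{\langle\Psi,\cN\Psi\rangle}M,\qquad
n_-(\mu)=\liminf_{L\to\infty}\min_\Psi\frac{\langle\Psi,\cN\Psi\rangle}M,
\]
where $\Psi$ runs over the normalized ground states of $H_L$. Both vanish for $\mu<0$.

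For a three-dimensional band with isolated nondegenerate minima, one expects $n_\pm\asymp\mu$ as $\mu\downarrow0$, in line with the theorems of Dyson \cite{Dyson} and of Lieb and Yngvason \cite{LY} on the dilute Bose gas. In frustrated magnets, however, the band is often minimal on lines, on surfaces, or everywhere.

The last case was studied by Schnack, Schmidt, Richter, Schulenburg and Honecker \cite{SSRS,SHSRS}. On the kagome lattice and other lattices with a flat band, they built exact ground states out of localized magnons, and these produce a jump of the magnetization at $h_s$. Schmidt \cite{Schmidt} proved, for general Heisenberg antiferromagnets, the underlying bound that the magnons have nonnegative total energy at $h=h_s$. Such a bound cannot exclude a jump, so it leaves the converse open.

\begin{problem}\label{prob:flat}
Can the magnetization of \eqref{eq:H} jump at saturation when the lowest band is not flat? How singular can the magnetization curve be?
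\end{problem}

\begin{theorem}[Main Theorem I]\label{thm:general}
Let $\omega_*=\min_x\omega_{xx}$, which is positive. For all $\mu,\lambda>0$,
\begin{equation}\label{eq:general}
n_+(\mu)\leq(\mu+\lambda)\left(\cG(\lambda)+\frac{2S-1}{\omega_*}\right).
\end{equation}
In particular $n_+(\mu)\leq C\mu\,\cG(\mu)$ for $0<\mu\leq1$. If the lowest band is not flat, then $n_+(\mu)\to0$ as $\mu\downarrow0$. If it is flat, then
\[
0<\inf_{\mu>0}n_-(\mu)\leq\limsup_{\mu\downarrow0}n_+(\mu)\leq\frac{\nu_0}\nu .
\]
\end{theorem}

The basic three-dimensional example with lines of minima is the face-centered cubic (fcc) lattice
\[
\LL=\{x\in\ZZ^3:x_1+x_2+x_3\text{ is even}\},
\]
with coupling $J>0$ between nearest neighbors and with period lattice $(2\ZZ)^3$. Its magnon dispersion is $4SJ\,w(k)$, where
\begin{equation}\label{eq:w}
w(k)=1+\cos k_1\cos k_2+\cos k_2\cos k_3+\cos k_3\cos k_1 .
\end{equation}
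This vanishes on the line $(\pi,0,k_3)$ and on its images under the cubic group. Jackeli and Zhitomirsky \cite{JZ} summed the ladder diagrams for $S=\frac12$ with a self-consistent infrared cutoff and arrived at the following prediction.

\begin{problem}[\cite{JZ}]\label{prob:JZ}
Show that the magnetization deficit of the fcc Heisenberg antiferromagnet is of order $\mu\log^2\mu$ as $\mu\downarrow0$.
\end{problem}

We know of no earlier rigorous result on Problem \ref{prob:JZ}. Our second theorem solves it for every spin and gives the constant.

\begin{theorem}[Main Theorem II]\label{thm:fcc}
On the fcc lattice, as $\mu\downarrow0$,
\begin{equation}\label{eq:fcc}
n_\pm(\mu)=\frac{\kappa\,\mu\log^2(J/\mu)}{32\pi^2SJ}\left(1+O\left(\sqrt{\frac{\log\log(J/\mu)}{\log(J/\mu)}}\right)\right),
\end{equation}
where $\kappa=1$ if $\Delta>0$ and $\kappa=3$ if $\Delta=0$. The implied constant depends only on $S$ and $\Delta$.
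\end{theorem}

Jackeli and Zhitomirsky also predict a deficit of order $\mu^{1/2}|\log\mu|$ for the $J_1$--$J_2$ model on the square lattice at $J_2=J_1/2$. For that model we obtain the exponent $\frac12$, and their formula as an upper bound (Corollary \ref{cor:square}), but we do not decide whether the logarithm is present. We also do not address their predictions for the ordering wave vector.

Theorem \ref{thm:general} rests on an exclusion principle that holds for all hard-core bosons. Let $\Lambda$ be any set of $M$ points, and let $b_x=|0\rangle\langle1|$ act on the factor $x$ of $\bigotimes_{x\in\Lambda}\mathbb C^2$. For a Hermitian matrix $T$ put
\[
Q(T)=\sum_{x,y}T_{xy}b_x^*b_y ,
\]
and let $E_N(T)$ be the lowest eigenvalue of $Q(T)$ among states with $N$ particles. Let $z_k(T)$ be the smallest zero of the $k$-th derivative of $z\mapsto\det(z-T)$.

\begin{theorem}[Pauli principle for hard-core bosons]\label{thm:pauli}
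For every Hermitian $T$ and $1\leq N\leq M$,
\begin{equation}\label{eq:pauli}
E_N(T)\geq N\,z_{N-1}(T).
\end{equation}
If $T>0$, then
\begin{equation}\label{eq:trace}
E_N(T)\geq\frac{N^2}{\Tr T^{-1}} .
\end{equation}
The one-particle density matrix $\gamma_{xy}=\langle b_y^*b_x\rangle$ of any $N$-particle state satisfies $\Tr\sqrt\gamma\geq N$.
\end{theorem}

For fermions the last inequality follows at once from $\gamma\leq1$. For bosons $\gamma$ can have an eigenvalue of order $N$, and the inequality says that a condensate must be accompanied by many weakly occupied modes.

Describing the possible matrices $\gamma$ is the marginal problem for hard-core bosons \cite[\S3.1.3]{Mac}. The closest earlier result is due to Tennie, Vedral and Schilling \cite{TVS}, who proved the optimal bound $\gamma\leq N(M-N+1)/M$. This is exactly \eqref{eq:pauli} for $T=-|\varphi\rangle\langle\varphi|$. So \eqref{eq:pauli} is attained for every $N$ and $M$. It is also an equality for every $T$ when $N=1$ or $N=M$. In the continuum, repulsion is known to act like exclusion for the Laplacian and its powers \cite{LPS,LLN}. Those results use the scaling of the kinetic energy, whereas Theorem \ref{thm:pauli} assumes nothing about $T$.

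\subsection{Organization of the Paper}

In \S\ref{sec:magnon} we rewrite \eqref{eq:H} as a hard-core Bose gas. We prove Theorem \ref{thm:general} in \S\ref{sec:general} and Theorem \ref{thm:fcc} in \S\ref{sec:fcc}. The many-body inequalities they use are proved in \S\ref{sec:exclusion}, which is independent of the earlier sections. The Green function of the fcc lattice is computed in Appendix \ref{app:green}.

The usual lower bounds for a dilute gas begin by confining the particles to boxes, both in the continuum \cite{LY} and on lattices with nondegenerate dispersion \cite{MNW}. This is poorly suited to \eqref{eq:w}. Near the point $(\pi,0,0)$ one has
\begin{equation}\label{eq:w0}
w(\pi+q_1,q_2,q_3)\approx w_0(q)=q_1^2+\tfrac14q_2^2q_3^2 .
\end{equation}
The modes of energy $\mu$ therefore live on boxes of about $|\log\mu|$ different shapes, and all of these contribute equally to the scattering of two magnons.

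We use no boxes. Instead we absorb the repulsion into the one-particle operator, one site or one particle at a time, and track what happens to its Green function. Working site by site gives Theorem \ref{thm:pauli}, which is asymptotically sharp on the fcc lattice when $\Delta=0$. For $\Delta>0$ the three points where the lines of minima cross no longer act together, and the trace of the Green function over a tetrahedron must be replaced by its operator norm. We achieve this by revealing the particles in random order, which makes the Green function a martingale (Proposition \ref{prop:cells}).

\section{The Magnon Hamiltonian as a Hard-Core Bose Gas}\label{sec:magnon}

Substituting $S^3_x=S-n_x$ in \eqref{eq:H} gives $H_L=\mathrm{const}+K-\mu\cN$, where
\begin{equation}\label{eq:K}
K=\frac12\sum_{x,y}J_{xy}S_x^-S_y^++\sum_x\omega_{xx}n_x+W,\qquad W=\frac\Delta2\sum_{x,y}J_{xy}n_xn_y\geq0 .
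\end{equation}
The polarized state is annihilated by $K$ and $\cN$, and these two operators commute. Hence the extremes defining $n_\pm$ are attained at eigenvectors of $\cN$.

Let $\omega_L$ be the periodization of $\omega$ on $\Lambda_L$, and let $\omega_{\rm d}$ be its diagonal part. Then $\omega_L\geq0$, because $\omega_L$ is a direct sum of Bloch matrices. Every row of $\omega\geq0$ has a nonzero off-diagonal entry, so $\omega_*>0$.

Following \cite{Schmidt}, we realize each spin $S$ on the symmetric subspace of $2S$ spins $\frac12$. Thus $S_x^+=\sum_{\alpha=1}^{2S}b_{x\alpha}$ and $n_x=\sum_\alpha b_{x\alpha}^*b_{x\alpha}$. Let $\Pi$ be the projection onto the constant vectors in $\mathbb C^{2S}$.

\begin{lemma}\label{lem:K}
On the symmetric subspace,
\begin{equation}\label{eq:KQ}
K=Q(\tilde\omega)+W,\qquad\tilde\omega=\omega_L\otimes\Pi+\omega_{\rm d}\otimes(1-\Pi),
\end{equation}
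and
\begin{equation}\label{eq:onsite}
Q\big(1\otimes(1-\Pi)\big)=\frac1{2S}\sum_xn_x(n_x-1).
\end{equation}
In particular $K\geq0$.
\end{lemma}

\begin{proof}
All entries of $\Pi$ equal $1/(2S)$. So the first two terms of \eqref{eq:K} are $Q((\omega_L-\omega_{\rm d})\otimes\Pi)$ and $Q(\omega_{\rm d}\otimes1)$, which gives \eqref{eq:KQ}. The left side of \eqref{eq:onsite} is $\sum_x(n_x-S_x^-S_x^+/(2S))$, and $S_x^-S_x^+=2Sn_x-n_x(n_x-1)$. Finally, $Q(T)\geq0$ whenever $T\geq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

\subsection{Estimate for $n_+$}

Let $\Psi$ be a ground state with $N\geq1$ magnons. Comparison with the polarized state gives $\langle\Psi,K\Psi\rangle\leq\mu N$. By Lemma \ref{lem:K} and \eqref{eq:trace} with $T=\tilde\omega+\lambda$,
\[
(\mu+\lambda)N\geq\langle\Psi,(K+\lambda\cN)\Psi\rangle\geq\frac{N^2}{\Tr(\tilde\omega+\lambda)^{-1}} .
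\]
Moreover,
\begin{equation}\label{eq:tracebound}
\limsup_{L\to\infty}\frac1M\Tr(\tilde\omega+\lambda)^{-1}\leq\cG(\lambda)+\frac{2S-1}{\omega_*} .
\end{equation}
This proves \eqref{eq:general}. Taking $\lambda=\mu$ gives $n_+(\mu)\leq C\mu\cG(\mu)$, since $\cG$ is bounded below on $(0,1]$.

By dominated convergence, $\lambda\cG(\lambda)\to\nu_0/\nu$ as $\lambda\downarrow0$. Letting first $\mu\downarrow0$ and then $\lambda\downarrow0$ in \eqref{eq:general}, we find $\limsup_{\mu\downarrow0}n_+(\mu)\leq\nu_0/\nu$. This includes the case $\nu_0=0$.

\subsection{Estimate for $n_-$}

Here we use the localized magnons of \cite{SSRS,SHSRS}.

\begin{lemma}\label{lem:separate}
Let $\varphi\in\ell^2(\LL)$ be a finitely supported unit vector with $\langle\varphi,\omega\varphi\rangle\leq\mu/2$. Suppose that a periodic family of translates of $\varphi$, of density $\delta$ per site, has disjoint supports with no couplings between them. Then $n_-(\mu)\geq\delta/2$.
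\end{lemma}

\begin{proof}
Put one magnon in each of $N=(\delta+o(1))M$ translates that fit into the torus. The resulting product state has $\langle K\rangle=N\langle\varphi,\omega\varphi\rangle$, so the lowest eigenvalue of $K-\mu\cN$ is at most $-\mu N/2$. Since $K\geq0$, every ground state has $\langle\cN\rangle\geq N/2$.
\end{proof}

Suppose $\nu_0\geq1$. Then $\det\omega(k)$ vanishes identically. The entries of $\omega(k)$ lie in the integral domain of trigonometric polynomials, so $\omega(k)$ has a nonzero null vector with entries in that ring. Its inverse Fourier transform is a finitely supported $\varphi$ with $\omega\varphi=0$. Lemma \ref{lem:separate} then applies with a $\delta>0$ independent of $\mu$, and Theorem \ref{thm:general} is proved.

\begin{corollary}\label{cor:square}
On $\ZZ^2$ with nearest-neighbor coupling $J_1$ and diagonal coupling $J_1/2$, for small $\mu>0$,
\[
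c\mu^{1/2}\leq n_-(\mu)\leq n_+(\mu)\leq C\mu^{1/2}|\log\mu| .
\]
\end{corollary}

\begin{proof}
Here $\omega(k)=2SJ_1(1+\cos k_1)(1+\cos k_2)$. This is comparable to $q_1^2q_2^2$, where $q=k-(\pi,\pi)\in[-\pi,\pi]^2$. Hence
\[
\cG(\mu)\leq C\int_0^{\pi^2}\frac{\log(\pi^2/s)}{s^2+\mu}\,ds\leq C\mu^{-1/2}|\log\mu| ,
\]
which gives the upper bound.

For the lower bound, let $\varphi$ be proportional to $(-1)^{x_1}\sin(\pi x_1/m)$ on $\{0<x_1<m,\ x_2=0\}$ and zero elsewhere. Then $\langle\varphi,\omega\varphi\rangle\leq Cm^{-2}$. Apply Lemma \ref{lem:separate} to the translates by $m\ZZ\times2\ZZ$, with $m$ a large multiple of $\mu^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:fcc}}\label{sec:fcc}

We choose units in which $4SJ=1$. Then $\omega$ is the Fourier multiplier \eqref{eq:w}, $\omega_{\rm d}=1$, and $0\leq w\leq4$. In this section $dk$ is the normalized measure on $\TT^3$, $\mu$ is small, $\ell=\log(1/\mu)$, and constants may depend on $S$ and $\Delta$. By Lemma \ref{lem:green},
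\begin{equation}\label{eq:Gfcc}
\cG(\lambda)=\int\frac{dk}{w(k)+\lambda}=\frac3{4\pi^2}\log^2\lambda+O(|\log\lambda|).
\end{equation}
Let $f_L(\mu)$ be the lowest eigenvalue of $K-\mu\cN$ divided by $M$. Theorem \ref{thm:fcc} reduces to the following energy asymptotics.

\begin{theorem}\label{thm:energy}
For small $\mu>0$,
\[
\limsup_{L\to\infty}\left|f_L(\mu)+\frac{\kappa\mu^2\ell^2}{16\pi^2}\right|\leq C\mu^2\ell\log\ell .
\]
\end{theorem}

Indeed, a ground state at $\mu$ with magnon density $n$ is a trial state at any other $\mu'$, so
\[
f_L(\mu')\leq f_L(\mu)-(\mu'-\mu)n .
\]
Take $\mu'=(1\pm\delta)\mu$ with $\delta=(\log\ell/\ell)^{1/2}$. The relative error in Theorem \ref{thm:energy} is $O(\delta^2)$, so $n_\pm(\mu)=\kappa\mu\ell^2(1+O(\delta))/(8\pi^2)$. Restoring units gives \eqref{eq:fcc}. It remains to prove Theorem \ref{thm:energy}.

\subsection{Estimate for the Energy from Below}

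Let $\Psi$ be a ground state with $N$ magnons. By Theorem \ref{thm:general} and \eqref{eq:Gfcc}, for large $L$,
\begin{equation}\label{eq:apriori}
N\leq C\mu\ell^2M .
\end{equation}
Put $\lambda=\mu/\ell$. We claim that, for large $L$,
\begin{equation}\label{eq:claim}
\langle\Psi,(K+\lambda\cN)\Psi\rangle\geq\frac{N^2}{MB_+},\qquad B_+=\frac{\kappa\ell^2}{4\pi^2}+C\ell\log\ell .
\end{equation}
This suffices, because it implies
\[
f_L(\mu)\geq\inf_n\left(\frac{n^2}{B_+}-(\mu+\lambda)n\right)=-\frac{(\mu+\lambda)^2B_+}4\geq-\frac{\kappa\mu^2\ell^2}{16\pi^2}-C\mu^2\ell\log\ell .
\]
For $\Delta=0$, \eqref{eq:claim} follows from \eqref{eq:trace}, \eqref{eq:tracebound} and \eqref{eq:Gfcc}. From now on let $\Delta>0$.

\subsubsection{Step I}
Partition $\Lambda_L$ into the $M/4$ translates by $(2\ZZ)^3$ of the tetrahedron
\[
c_0=\{(0,0,0),(1,1,0),(1,0,1),(0,1,1)\}.
\]
Any two sites of a tetrahedron $c$ are nearest neighbors. With $N_c=\sum_{x\in c}n_x$,
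\[
N_c(N_c-1)=\sum_{x\in c}n_x(n_x-1)+\sum_{\substack{x,y\in c\\x\neq y}}n_xn_y .
\]
We bound the first sum by half of \eqref{eq:onsite} and the second by $W$. Lemma \ref{lem:K} then gives, on the symmetric subspace,
\[
K+\lambda\cN\geq Q(T)+v\sum_cN_c(N_c-1),
\]
where
\[
T=\omega_L\otimes\Pi+\tfrac12\otimes(1-\Pi)+\lambda,\qquad v=\min\left\{\frac1{4S},\frac\Delta{8S}\right\}.
\]
View $\Psi$ as a symmetric $N$-particle wave function with one-particle space $\ell^2(\Lambda_L)\otimes\mathbb C^{2S}$. Let $P_c$ be the projection onto $\ell^2(c)\otimes\mathbb C^{2S}$, which has rank $8S$. With $G=T^{-1}$, Proposition \ref{prop:cells} gives
\begin{equation}\label{eq:step1}
\langle\Psi,(K+\lambda\cN)\Psi\rangle\geq N^2\left(\sum_c\|P_cGP_c\|+\sigma_{8SN}(G)+\frac M{4v}\right)^{-1},
\end{equation}
where $\sigma_m(G)$ is the sum of the $m$ largest eigenvalues of $G$.

\subsubsection{Step II}
We estimate $\|P_cGP_c\|$. On the range of $1-\Pi$ we have $G\leq2$. On the range of $\Pi$, as $L\to\infty$, the $4\times4$ block of $(\omega_L+\lambda)^{-1}$ converges to the quadratic form
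\[
\varphi\mapsto\int\frac{|\hat\varphi(k)|^2}{w(k)+\lambda}\,dk,\qquad\hat\varphi(k)=\sum_{x\in c_0}\varphi(x)e^{-ik\cdot x}.
\]
Let $\mathcal X$ consist of the six points of $\{0,\pi\}^3$ other than $(0,0,0)$ and $(\pi,\pi,\pi)$. For $X\in\mathcal X$, the vector $(e^{iX\cdot x})_{x\in c_0}$ is one of
\[
(1,-1,-1,1),\qquad(1,-1,1,-1),\qquad(1,1,-1,-1),
\]
and each occurs twice. These vectors are orthogonal and have squared norm $4$, so $\sum_{X\in\mathcal X}|\hat\varphi(X)|^2\leq8\|\varphi\|^2$. Lemma \ref{lem:green} now gives, for large $L$,
\begin{equation}\label{eq:step2}
\sum_c\|P_cGP_c\|\leq\frac M4\left(\frac{\log^2\lambda}{\pi^2}+C|\log\lambda|\right)\leq M\left(\frac{\ell^2}{4\pi^2}+C\ell\log\ell\right).
\end{equation}

\subsubsection{Step III}
Put $\varepsilon=\mu\ell$, so that $\lambda\leq\varepsilon\leq\frac12$. We have $\sigma_m(G)\leq m/\varepsilon+\Tr(G-1/\varepsilon)_+$, and the range of $1-\Pi$ does not contribute to this trace. Also, for $s\geq0$,
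\[
\left(\frac1{s+\lambda}-\frac1\varepsilon\right)_+\leq\frac1{s+\lambda}-\frac1{s+\varepsilon} .
\]
By \eqref{eq:apriori} and \eqref{eq:Gfcc}, for large $L$,
\begin{equation}\label{eq:step3}
\sigma_{8SN}(G)\leq M\big(C\ell+\cG(\lambda)-\cG(\varepsilon)\big)\leq CM\ell\log\ell .
\end{equation}
Inserting \eqref{eq:step2} and \eqref{eq:step3} into \eqref{eq:step1} proves \eqref{eq:claim}.

\subsection{Estimate for the Energy from Above}

We start from a Gaussian state of ordinary bosons whose pair correlation is an approximate zero-energy scattering solution, as in \cite{ESY,MNW}. We then empty the multiply occupied sites.

\subsubsection{Step I}
Let $X=(\pi,0,0)$, and now put $\varepsilon=\mu\ell^6$. If $\Delta=0$, let $\Omega=\TT^3$. If $\Delta>0$, let $\Omega$ be the union of the cubes of half-side $1/\ell$ centered at $X$ and at $X+(\pi,\pi,\pi)$. Define
\[
B=\int_\Omega\frac{dk}{w+\varepsilon},\qquad\hat\xi=\frac{1_\Omega}{B(w+\varepsilon)},\qquad\xi(x)=\int\hat\xi(k)e^{ik\cdot x}dk,\qquad\rho=\frac{\mu B}2 .
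\]
Then $\xi(0)=1$, and by Lemma \ref{lem:green},
\begin{equation}\label{eq:B}
\frac{\kappa\ell^2}{4\pi^2}-C\ell\log\ell\leq B\leq C\ell^2 .
\end{equation}
The function $\hat\xi$ is real, even, and invariant under translation by $(\pi,\pi,\pi)$. So it is a real even function on the Brillouin zone of $\LL$. Define $\hat\eta\geq0$ by $\hat\eta(1+\hat\eta)=\rho^2\hat\xi^2$.

On the bosonic Fock space over $\ell^2(\Lambda_L)$, with annihilation operators $a_x$, take the displaced squeezed state with mean $\langle a_x\rangle=\sqrt\rho\,(-1)^{x_1}$ and truncated correlations
\[
\langle a_ka_{-k}\rangle^{\rm T}=-\rho\hat\xi(k),\qquad\langle a_k^*a_k\rangle^{\rm T}=\hat\eta(k).
\]
All expectations below are Riemann sums, and we write their limits as $L\to\infty$. Since $w(X)=0$ and $\hat\eta\leq\rho^2\hat\xi^2$,
\begin{equation}\label{eq:kin}
\frac1M\sum_{x,y}\omega_{xy}\langle a_x^*a_y\rangle=\int w\hat\eta\,dk\leq\frac{\rho^2}B,\qquad
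\eta_0:=\int\hat\eta\,dk\leq\frac{\rho^2}{B\varepsilon}\leq\frac\rho{\ell^6}.
\end{equation}
Wick's theorem gives
\[
\langle a_x^*a_y^*a_ya_x\rangle\leq|\langle a_xa_y\rangle|^2+4\rho\eta_0+2\eta_0^2,\qquad
\langle a_xa_y\rangle=\rho\left(e^{iX\cdot(x-y)}-\xi(x-y)\right).
\]
The anomalous term $\langle a_xa_y\rangle$ vanishes for $x=y$. If $\Delta>0$ and $e$ is a nearest-neighbor vector, the symmetry of $\hat\xi$ about $X$ gives
\[
|e^{iX\cdot e}-\xi(e)|=\int\hat\xi(k)\big(1-\cos((k-X)\cdot e)\big)dk\leq2\ell^{-2}.
\]
Therefore, for nearest neighbors $x$ and $y$,
\begin{equation}\label{eq:pairs}
\langle a_x^*a_x^*a_xa_x\rangle\leq C\rho^2\ell^{-6},\qquad\Delta\langle a_x^*a_y^*a_ya_x\rangle\leq C\rho^2\ell^{-4}.
\end{equation}

\subsubsection{Step II}
Label both the oscillator states and the spin states by occupation number. At each site, apply the quantum channel from the oscillator to the spin with Kraus operators
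\[
|0\rangle\langle0|+|1\rangle\langle1|\qquad\text{and}\qquad|0\rangle\langle m|,\quad m\geq2 .
\]
This produces a density matrix for the spin system. The dual channel sends $S_x^+$ to $\sqrt{2S}\,\tilde a_x$ and $n_x$ to $\tilde n_x=\tilde a_x^*\tilde a_x$, where $\tilde a_x=|0\rangle\langle1|$. By \eqref{eq:K}, the expectation of $K-\mu\cN$ in the new state is
\begin{equation}\label{eq:trial}
\sum_{x,y}\omega_{xy}\langle\tilde a_x^*\tilde a_y\rangle+\frac\Delta2\sum_{x,y}J_{xy}\langle\tilde n_x\tilde n_y\rangle-\mu\sum_x\langle\tilde n_x\rangle ,
\end{equation}
where the brackets still refer to the Gaussian state.

\subsubsection{Step III}
The remainder $R_x=a_x-\tilde a_x$ satisfies
\[
R_x^*R_x=a_x^*a_x-\tilde n_x\leq a_x^*a_x^*a_xa_x .
\]
Since $0\leq\omega_L\leq4$, the square root of the first sum in \eqref{eq:trial} is a seminorm in the family $(\tilde a_x)$. By the triangle inequality, \eqref{eq:kin} and \eqref{eq:pairs}, that sum divided by $M$ is at most
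\[
\left(\rho B^{-1/2}+C\rho\ell^{-3}\right)^2\leq\frac{\rho^2}B(1+C\ell^{-2}).
\]
Since $\tilde n_x\leq a_x^*a_x$, the second term of \eqref{eq:trial} contributes at most $C\rho^2\ell^{-4}$ per site. Finally, $\langle\tilde n_x\rangle\geq\rho-C\rho^2$. Hence
\[
\limsup_{L\to\infty}f_L(\mu)\leq\frac{\rho^2}B(1+C\ell^{-2})-\mu\rho(1-C\rho)\leq-\frac{\mu^2B}4(1-C\ell^{-2}).
\]
Together with \eqref{eq:B}, this completes the proof of Theorem \ref{thm:energy}.

\section{Exclusion Estimates}\label{sec:exclusion}

We first prove Theorem \ref{thm:pauli}. We use three standard facts about real-rooted polynomials (see \cite{RS}): differentiation preserves real-rootedness, the mean of the zeros, and interlacing.

\begin{proof}[Proof of \eqref{eq:pauli}]
We argue by induction on $M$. For $N=1$ both sides equal the lowest eigenvalue of $T$, and for $N=M$ both equal $\Tr T$. So let $2\leq N\leq M-1$ and $k=N-1$. Adding a constant $c$ to $T$ adds $Nc$ to both sides. It is therefore enough to assume $z_k(T)>0$ and prove $E_N(T)\geq0$.

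Single out one site, called $0$, and write
\[
T=\begin{pmatrix}t&\beta^*\\\beta&T'\end{pmatrix},\qquad q(z)=\det(z+T'),\qquad y(z)=\beta^*\operatorname{adj}(z+T')\beta .
\]
Then
\begin{equation}\label{eq:dets}
\det(z+T)=(z+t)q(z)-y(z),\qquad\det(z+T'-\theta\beta\beta^*)=q(z)-\theta y(z).
\end{equation}
The largest zero of $q^{(j)}$ is $-z_j(T')$. The eigenvalues of $T'$ interlace those of $T$, so $z_k(T')\geq z_k(T)>0$. In particular $q^{(k)}(0)>0$. Define
\[
s=t+k\,\frac{q^{(k-1)}(0)}{q^{(k)}(0)} .
\]
We claim that
\begin{equation}\label{eq:three}
s>0,\qquad z_k(T'-s^{-1}\beta\beta^*)>0,\qquad kz_{k-1}(T')+t-s\geq0 .
\end{equation}

The function $\theta\mapsto z_k(T'-\theta\beta\beta^*)$ is continuous and is positive at $\theta=0$. By \eqref{eq:dets}, it can vanish only where $q^{(k)}(0)-\theta y^{(k)}(0)=0$. Suppose $y^{(k)}(0)<0$. Then $\beta\neq0$, and the function is positive for all $\theta\geq0$. This is impossible, since it is at most the mean eigenvalue $(\Tr T'-\theta|\beta|^2)/(M-1)$. So $y^{(k)}(0)\geq0$.

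Since $z_k(T)>0$, the $k$-th derivative of $\det(z+T)$ is positive at $0$. By \eqref{eq:dets} this reads
\[
s\,q^{(k)}(0)-y^{(k)}(0)>0 .
\]
Hence $s>0$, and $q^{(k)}(0)-\theta y^{(k)}(0)>0$ for $0\leq\theta\leq1/s$. This proves the first two assertions of \eqref{eq:three}.

For the third, note that $q^{(k-1)}$ is convex on $[-z_k(T'),\infty)$. This interval contains both $0$ and $-z_{k-1}(T')$. The tangent line at $0$ lies below the graph, so
\[
0=q^{(k-1)}(-z_{k-1}(T'))\geq q^{(k-1)}(0)-z_{k-1}(T')\,q^{(k)}(0).
\]
This is the third assertion.

Now write an $N$-particle state as $\Psi=\Psi_0+b_0^*\Psi_1$, where $\Psi_0$ and $\Psi_1$ have $N$ and $k$ particles on the remaining sites. Put $A=\sum_{x\neq0}\bar\beta_xb_x$, so that $A^*A=Q(\beta\beta^*)$. Then
\begin{align*}
\langle\Psi,Q(T)\Psi\rangle&=\langle\Psi_0,Q(T')\Psi_0\rangle+\langle\Psi_1,(Q(T')+t)\Psi_1\rangle+2\operatorname{Re}\langle\Psi_1,A\Psi_0\rangle\\
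&\geq\langle\Psi_0,Q(T'-s^{-1}\beta\beta^*)\Psi_0\rangle+\langle\Psi_1,(Q(T')+t-s)\Psi_1\rangle .
\end{align*}
Both terms are nonnegative, by the induction hypothesis and \eqref{eq:three}.
\end{proof}

To pass to \eqref{eq:trace} we use the barrier method of Batson, Spielman and Srivastava \cite{BSS}. The next lemma is known in this form from \cite{MSS}; see also \cite{Ravi}. For a real-rooted polynomial $p$ with zeros $\zeta_i$, put $\Phi_p(a)=\sum_i(\zeta_i-a)^{-1}$.

\begin{lemma}\label{lem:barrier}
Suppose $\deg p\geq2$, $a<\min_i\zeta_i$ and $\Phi_p(a)\leq\phi$. Then $a'=a+1/\phi$ lies below all zeros of $p'$, and $\Phi_{p'}(a')\leq\phi$.
\end{lemma}

\begin{proof}
The numbers $\alpha_i=1/(\phi(\zeta_i-a))$ are positive with sum at most $1$, so each is less than $1$. Hence $a'$ lies below the zeros of $p$, and therefore below those of $p'$. We have $(\zeta_i-a')^{-1}=\phi\chi_i$ with $\chi_i=\alpha_i/(1-\alpha_i)$. By Cauchy--Schwarz,
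\[
\Big(\sum\chi_i\Big)^2\leq\sum\frac{\chi_i}{1+\chi_i}\sum\chi_i(1+\chi_i)\leq\sum\chi_i+\sum\chi_i^2 .
\]
Since $\Phi_{p'}=\Phi_p-\Phi_p'/\Phi_p$, we get $\Phi_{p'}(a')=\phi\left(\sum\chi_i-\sum\chi_i^2/\sum\chi_i\right)\leq\phi$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:pauli}]
Let $T>0$, $p(z)=\det(z-T)$ and $\phi=\Phi_p(0)=\Tr T^{-1}$. Applying Lemma \ref{lem:barrier} $N-1$ times shows that $(N-1)/\phi$ lies below the zeros of $p^{(N-1)}$ and that $\Phi_{p^{(N-1)}}((N-1)/\phi)\leq\phi$. Thus $z_{N-1}(T)\geq N/\phi$, and \eqref{eq:trace} follows from \eqref{eq:pauli}.

Since $\langle Q(T)\rangle=\Tr T\gamma$, \eqref{eq:trace} gives $N^2\leq\Tr(T\gamma)\Tr T^{-1}$. Take $T=(\gamma+\delta)^{-1/2}$ and let $\delta\downarrow0$ to obtain $\Tr\sqrt\gamma\geq N$.
\end{proof}

We now turn to the estimate used for $\Delta>0$. Conditioning on randomly chosen coordinates is familiar from the localization schemes of \cite{CE}. Here we couple it to an evolution of the kinetic energy.

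\begin{proposition}\label{prop:cells}
Let $\mathfrak h=\bigoplus_{c\in\cC}\mathfrak h_c$ be a finite-dimensional Hilbert space, with $\dim\mathfrak h_c\leq r$ and orthogonal projections $P_c$. Let $T>0$ on $\mathfrak h$, $G=T^{-1}$ and $v>0$. On $\mathfrak h^{\otimes N}$ put $N_c=\sum_j(P_c)_j$. Every normalized symmetric $\Psi\in\mathfrak h^{\otimes N}$ satisfies
\[
\mathcal E:=\Big\langle\Psi,\Big(\sum_jT_j+v\sum_cN_c(N_c-1)\Big)\Psi\Big\rangle\geq\frac{N^2}{g+|\cC|/v},
\]
where
\[
g=\min\Big\{\Tr G,\ \sum_c\|P_cGP_c\|+\sigma_{rN}(G)\Big\}.
\]
Here $\sigma_m(G)$ is the sum of the $m$ largest eigenvalues of $G$, or of all of them if $m>\dim\mathfrak h$.
\end{proposition}

\begin{proof}
\emph{Step I. Revealing the particles.}
Choose an orthonormal basis adapted to the decomposition of $\mathfrak h$. Let $(x_1,\dots,x_N)$ be random with law $|\Psi|^2$, and let $c_i$ be the cell containing $x_i$. Let $u\in\mathfrak h$ be the normalization of $\Psi(x_1,\dots,x_{N-1},\cdot)$. By symmetry,
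\begin{equation}\label{eq:onebody}
\frac{\mathcal E}N=\E\Big\langle u,\Big(T+v\sum_{i<N}P_{c_i}\Big)u\Big\rangle .
\end{equation}

Let $\tau_1,\dots,\tau_{N-1}$ be uniform on $[0,1]$, independent of each other and of the $x_i$. Reveal $c_i$ at time $\tau_i$, and let $\mathcal F_t$ record the labels, times and cells revealed up to time $t$. Define
\[
Y_t(c)=\#\{i<N:\tau_i\leq t,\ c_i=c\},\qquad m_t=\frac{\#\{i<N:\tau_i>t\}}{1-t},
\]
and
\begin{equation}\label{eq:pi}
\pi_t(c)=\mathbb P(c_N=c\mid\mathcal F_t)=\E\big(\|P_cu\|^2\mid\mathcal F_t\big).
\end{equation}
By exchangeability, $\pi_t$ is also the conditional law of each unrevealed $c_i$. Each unrevealed particle is revealed at rate $1/(1-t)$. Hence $Y_t(c)-\int_0^tm_s\pi_s(c)\,ds$ is a martingale.

\emph{Step II. The Green function martingale.}
For a positive definite matrix $F$ put
\[
\Gamma_c(F)=(P_cFP_c+v^{-1})^{-1}P_c,\qquad D_c(F)=F\,\Gamma_c(F)\,F .
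\]
The Woodbury identity gives $F-D_c(F)=(F^{-1}+vP_c)^{-1}$, so $0\leq D_c(F)\leq F$.

Define $G_t$ as follows. Start from $G_0=G$. Between the times $\tau_i$, solve
\[
\frac{dG_t}{dt}=m_t\sum_c\pi_t(c)D_c(G_t).
\]
At time $\tau_i$, subtract $D_{c_i}(G_{\tau_i-})$. Both operations preserve positive definiteness. Moreover $G_t\leq(1-t)^{-(N-1)}G$, so the process is defined for all $t<1$. It satisfies
\[
G_t=G-\sum_c\int_0^tD_c(G_{s-})\big(dY_s(c)-m_s\pi_s(c)\,ds\big).
\]
The integrands are predictable and bounded on $[0,t]$. Therefore
\begin{equation}\label{eq:mean}
\E G_t=G .
\end{equation}
The inverse jumps by $vP_{c_i}$ at time $\tau_i$, and
\begin{equation}\label{eq:inverse}
0<G_t^{-1}=T+v\sum_cY_t(c)P_c-\int_0^tm_s\sum_c\pi_s(c)\Gamma_c(G_s)\,ds .
\end{equation}

Put $g_t(c)=\|P_cG_tP_c\|$. We claim that
\begin{equation}\label{eq:gt}
\E\sum_cg_t(c)\leq g .
\end{equation}
The bound by $\Tr G$ is immediate from \eqref{eq:mean}. For the other bound, let $\hat G_t=(T+v\sum_cY_t(c)P_c)^{-1}$. Then $\hat G_t\leq G$, and $\hat G_t\leq G_t$ by \eqref{eq:inverse}. So $G_t\leq G+(G_t-\hat G_t)$ with a nonnegative last term, and
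\[
\E\sum_cg_t(c)\leq\sum_c\|P_cGP_c\|+\E\Tr(G_t-\hat G_t).
\]
By \eqref{eq:mean}, the last term equals $\E\Tr(G-\hat G_t)$. The matrix $G-\hat G_t$ lies between $0$ and $G$ and has rank at most $rN$. Its trace is therefore at most $\sigma_{rN}(G)$, which proves \eqref{eq:gt}.

\emph{Step III. The energy bound.}
Evaluate \eqref{eq:inverse} on $u$, let $t\uparrow1$, and take expectations. We have $\Gamma_c(G_s)\geq P_c/(g_s(c)+v^{-1})$. Using \eqref{eq:onebody} and \eqref{eq:pi},
\[
\frac{\mathcal E}N\geq\int_0^1\E\sum_c\frac{m_s\pi_s(c)^2}{g_s(c)+v^{-1}}\,ds .
\]
Since $\sum_c\pi_s(c)=1$, Cauchy--Schwarz and \eqref{eq:gt} give
\begin{equation}\label{eq:theta}
\mathcal E\geq\frac{N\theta_N}{g+|\cC|/v},\qquad\theta_N=\int_0^1\left(\E\sqrt{m_s}\right)^2ds .
\end{equation}
The number $\theta_N$ depends only on $N$. By the law of large numbers and Fatou's lemma, $\liminf_{N\to\infty}\theta_N/N\geq1$.

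Finally, take $p$ copies of $(\mathfrak h,T,\cC)$ and form their direct sum. Put a copy of $\Psi$ in each summand and symmetrize. This multiplies each of $N$, $\mathcal E$, $g$ and $|\cC|$ by $p$. So \eqref{eq:theta} gives $\mathcal E\geq N(\theta_{pN}/p)/(g+|\cC|/v)$, and we let $p\to\infty$.
\end{proof}

\begin{remark}
Consider the Bose--Hubbard model on a three-dimensional Bravais lattice, with dispersion $\epsilon\geq0$ and on-site repulsion $U$. Its scattering length $\mathfrak a$ is given by $(4\pi\mathfrak a)^{-1}=\int\epsilon^{-1}dk+2/U$. For positive hopping amplitudes, Mokrza\'nski, Napi\'orkowski and Wojtkiewicz \cite{MNW} proved that the energy density satisfies $e_0(\rho)\geq4\pi\mathfrak a\rho^2(1-O(\rho^{1/6}))$ at small $\rho$.

Apply Proposition \ref{prop:cells} with single sites as cells, $v=U/2$ and $T=\epsilon+\lambda$. Take the thermodynamic limit, and then let $\lambda\downarrow0$. This gives $e_0(\rho)\geq4\pi\mathfrak a\rho^2$ with no error term, at every density and for hopping amplitudes of any sign.
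\end{remark}

\appendix
\section{The Green Function of the fcc Lattice}\label{app:green}

As in \S\ref{sec:fcc}, $dk$ is the normalized measure on $\TT^3$ and $\mathcal X=\{0,\pi\}^3\setminus\{(0,0,0),(\pi,\pi,\pi)\}$. The norm $\|F\|_{\rm Lip}$ includes the supremum of $|F|$.

\begin{lemma}\label{lem:green}
For small $\lambda>0$ and every Lipschitz function $F$ on $\TT^3$,
\[
\int\frac{F(k)\,dk}{w(k)+\lambda}=\frac{\log^2\lambda}{8\pi^2}\sum_{X\in\mathcal X}F(X)+O\big(\|F\|_{\rm Lip}|\log\lambda|\big).
\]
If $X\in\mathcal X$ and $2\lambda^{1/4}\leq\delta\leq1$, then
\[
\int_{|k-X|_\infty\leq\delta}\frac{dk}{w(k)+\lambda}\geq\frac{\log^2\lambda}{8\pi^2}-C|\log\lambda|(1+|\log\delta|).
\]
\end{lemma}

\begin{proof}
We have
\[
w(k)=4\prod_{i=1}^3\cos^2\frac{k_i}2+4\prod_{i=1}^3\sin^2\frac{k_i}2 .
\]
Split $\TT^3$ into the eight cubes of half-side $\pi/2$ centered at the points of $\{0,\pi\}^3$. On the two cubes whose centers are not in $\mathcal X$, we have $w\geq\frac12$. The other six are equivalent under permutations of the coordinates and translation by $(\pi,\pi,\pi)$. So it suffices to treat $k=X+q$ with $X=(\pi,0,0)$.

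On this cube, with $w_0$ as in \eqref{eq:w0}, the product formula gives $cw_0\leq w\leq w_0$ and $w_0-w\leq C|q|^2w_0$. Hence
\[
\left|\frac{F(k)}{w+\lambda}-\frac{F(X)}{w_0+\lambda}\right|\leq C\|F\|_{\rm Lip}\frac{|q_1|+|q_2|+|q_3|}{w_0+\lambda} .
\]
We integrate first in $q_1$, with respect to Lebesgue measure. The term with $|q_1|$ gives at most $\log(1+Cq_2^{-2}q_3^{-2})$, which is integrable. The term with $|q_2|$ gives at most $\pi|q_2|(q_2^2q_3^2/4+\lambda)^{-1/2}$, whose integral in $q_3$ is $O(|\log\lambda|)$. The term with $|q_3|$ is the same by symmetry.

It remains to integrate $1/(w_0+\lambda)$. Let $2\lambda^{1/4}\leq\delta\leq\pi/2$ and $R=\delta^2/(2\sqrt\lambda)$. Extending the $q_1$ integral to the whole line costs $O(\delta)$. The image of Lebesgue measure on $[0,\delta]^2$ under $(q_2,q_3)\mapsto q_2q_3$ has density $\log(\delta^2/s)$. Therefore
\begin{align*}
\int_{[-\delta,\delta]^3}\frac{d^3q}{w_0+\lambda}&=8\pi\int_0^R\frac{\log(R/s)}{\sqrt{1+s^2}}\,ds+O(1)=4\pi\log^2R+O(1+\log R)\\
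&=\pi\log^2\lambda+O\big(|\log\lambda|(1+|\log\delta|)\big).
\end{align*}
Divide by $(2\pi)^3$. Taking $\delta=\pi/2$ gives the first assertion, and $w\leq w_0$ gives the second.
\end{proof}

\end{document}
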